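\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\N{{\mathbb N}}
\newcommand\E{{\mathbb E}}
\newcommand\PP{{\mathbb P}}
\newcommand\K{{\mathcal K}}
\newcommand\M{{\mathcal M}}
\newcommand\one{{\mathbf 1}}
\newcommand\La{\Lambda}
\newcommand\la{\lambda}
\newcommand\Ga{\Gamma}
\newcommand\ga{\gamma}
\newcommand\eps{\varepsilon}

\title{On the coexistence of regulation and aggregation in birth-and-death stochastic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an infinite population in $\R^d$, $d\ge2$, with a constant birth rate and a death rate which is a decreasing function $g$ of the local density. The density is measured by an even potential of finite range. We assume only that $g$ is continuous, has a positive limit at infinity, and that $sg(s)$ is not monotone. For an open and dense set of potentials, taken with a suitable small strength, we prove that this non-reversible dynamics has a phase transition: a dilute and a dense stationary state coexist, and they do so for a whole interval of birth rates. Such an interval is impossible for Gibbs measures and is not predicted by the kinetic equation, which obeys the Maxwell rule. It is created by pair correlations, which make the balance between the two states depend on the direction of the interface. We bound its length from below explicitly and show that, in the bistable case, no finite group of spatial symmetries rules it out.
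\end{abstract}

\section{Introduction}

A population whose members protect one another can behave in two ways. Where it is sparse, deaths balance births and the density is regulated at a low level. Where it is crowded, the mortality drops and the population aggregates. In spatial ecology such regimes are usually read off from a deterministic equation for the density, see e.g. \cite{BHW} and the references therein. But in an infinite habitat every fluctuation occurs somewhere, so one of the two regimes may well be a transient of the underlying stochastic system. The purpose of this paper is to show that both can be true phases of that system.

We work on the space $\Ga$ of locally finite subsets of $\R^d$, with the generator
\begin{multline}\label{gen}
(LF)(\ga)=\sum_{x\in\ga}g\bigl(\eps E^\phi(x,\ga\setminus x)\bigr)\bigl[F(\ga\setminus x)-F(\ga)\bigr]\\
+\frac\la\eps\int_{\R^d}\bigl[F(\ga\cup x)-F(\ga)\bigr]\,dx,
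\qquad E^\phi(x,\ga):=\sum_{y\in\ga}\phi(x-y).
\end{multline}
Here $\la>0$ is the birth rate, $\phi\ge0$ is an even potential, $\eps>0$ is its strength, and the mortality $g$ is a decreasing function. For a fixed potential, the limit $\eps\to0$ is the Vlasov scaling of \cite{FKK}. It leads to the kinetic equation
\begin{equation}\label{kin}
\frac{\partial}{\partial t}u_t(x)=\la-u_t(x)\,g\bigl((\phi*u_t)(x)\bigr).
\end{equation}

If $g$ is constant, the individuals are independent and the equilibrium is a Poisson measure. The mortality $g(s)=me^{-s}$ was studied by Finkelshtein, Kondratiev, Kutoviy and Zhizhina \cite{FKKZ}. They derived \eqref{kin} and found both regimes in it: bounded solutions, and solutions which grow and spread. The long-time behaviour of the particle system was left open there; see \cite{BDP} for finite populations. The exponential function is special in two respects. It lets the aggregated density escape to infinity. It also satisfies detailed balance, which for \eqref{gen} asks that $g(s+t)/g(s)$ be independent of $s$. Both features disappear as soon as a background mortality is present, for example if
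\begin{equation}\label{example}
g(s)=m(e^{-s}+c),\qquad 0<c<e^{-2}.
\end{equation}
Then \eqref{kin} has two stable constant equilibria for a range of $\la$, and one may ask whether \eqref{gen} has two stationary states.

The phase transitions known in the continuum are, as far as we are aware, equilibrium ones. Ruelle \cite{Rue} treated the Widom--Rowlinson model, and Lebowitz, Mazel and Presutti \cite{LMP} a Kac model with a four-body repulsion. For recent progress see \cite{HJLP,DR,OAI}. These proofs rest on the Gibbs structure, which we do not have. That structure also imposes a restriction. The densities of translation invariant Gibbs states are subgradients of a convex pressure, so they can differ for at most countably many activities.

Out of equilibrium the restriction may fail. On lattices this follows from Toom's theorem \cite{Toom}, see also \cite{BG,BrG}. It applies when droplets of either phase are eroded at a linear speed, for instance when one phase advances along one axis and the other phase along another. This mechanism has been studied in lattice models in \cite{LGE,LR}. For \eqref{gen} it seems to be unavailable. Since $\phi$ is even, the stationary form of \eqref{kin} is variational. A flat front between two equilibria therefore stands still only at the birth rate $\la_*$ given by the Maxwell equal area rule, and this value is the same in all directions.

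We show that the particle system does not inherit this degeneracy. Add to $\phi$ a dilute component, so that an individual has a strongly protecting partner with a small probability $p$. The correlation within such pairs shifts the Maxwell value by an amount of order $p$. For a suitable arrangement of the partners the shift depends on the direction of the front, whatever the function $g$. Between two of the shifted values both phases are stable. This gives our main results, Theorems~\ref{thm:needle} and~\ref{thm:generic}. \emph{If $d\ge2$, $\inf g>0$ and $sg(s)$ is not monotone, then, for an $L^1$-open and dense set of even potentials of any prescribed finite range, there are a small $\eps$ and an interval of birth rates for which the process has a dilute and a dense invariant measure.} The last assumption on $g$ is the natural one: if $sg(s)$ is strictly increasing, then \eqref{kin} has only one constant equilibrium.

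The proof follows this program:
\begin{enumerate}[(i)]
\item we construct the process and its two extremal invariant measures;
\item we bound the local density by a deterministic operator which contains the pair correction;
\item we find when a flat front of this operator advances;
\item we show that the answer depends on the direction;
\item we return to the particle system, at a fixed $\eps>0$ and for all times, by means of Toom's theorem.
\end{enumerate}
The passage from a deterministic limit to a block comparison in (v) is in the spirit of \cite{BrG,DN}.

Our method has a limitation. The admissible values of $\eps$ depend on the potential, and we do not treat a prescribed smooth potential for all small $\eps$. In particular the rotation invariant case, where we expect coexistence at a single birth rate, remains open.

Section 2 collects notation and the results which we quote. Section 3 is devoted to items (i) and (ii), and Section 4 to items (iii) and (iv). In Section 5 we prove a criterion for the stability of a phase and deduce the main theorems.

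\section{Basic facts and notation}

Throughout, $d\ge2$ and $B(x,r)$ is the closed ball of radius $r$ about $x$. We denote by $\K_R$ the set of nonnegative even integrable functions on $\R^d$ which vanish outside $B(0,R)$, with the $L^1$ metric. All configurations below are subsets of a Poisson configuration, so the choice of a Borel version of a potential plays no role.

We always assume that $g:\R_+\to(0,\infty)$ is continuous and nonincreasing, and that
\begin{equation}\label{assg}
g_\infty:=\lim_{s\to\infty}g(s)>0,\qquad s\mapsto sg(s)\ \text{is not nondecreasing}.
\end{equation}
The function \eqref{example} satisfies these conditions. We set
\[
m:=g(0),\qquad f:=1/g,\qquad f_\infty:=1/g_\infty .
\]

For a Poisson process with intensity measure $\nu$ we use the Mecke formula and the Poincar\'e inequality \cite[Chapters 4 and 18]{LP}. The latter states that, for a square integrable functional $X$,
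\begin{equation}\label{poinc}
\operatorname{Var}X\le\int\E(D_jX)^2\,\nu(dj),
\end{equation}
where $D_jX$ is the change in $X$ caused by adding the point $j$.

We need the following case of Toom's stability theorem \cite{Toom}.

\begin{theorem}\label{thm:toom}
Let $\mathsf A_-,\mathsf A_+\subset\Z^d$ be finite nonempty sets with disjoint convex hulls. Let $\mathcal F$ be a random subset of $\Z^d\times\N_0$ such that
\begin{equation}\label{peierls}
\PP(I\subset\mathcal F)\le q^{|I|}\quad\text{for every finite }I\subset\Z^d\times\N_0 .
\end{equation}
Set $\chi_{-1}\equiv1$. For $k\ge0$, set $\chi_k(j)=1$ if $(j,k)\notin\mathcal F$ and $\chi_{k-1}$ is identically $1$ on at least one of the sets $j+\mathsf A_-$, $j+\mathsf A_+$. Otherwise set $\chi_k(j)=0$. Then
\[
\sup_{j,k}\PP(\chi_k(j)=0)\le\pi(q),
\]
where the function $\pi$ depends only on $\mathsf A_\pm$ and $\pi(q)\to0$ as $q\to0$.
\end{theorem}

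\section{The microscopic description of the model}

\subsection{The process and its extremal states}

Let $\phi\in\K_R$. We use a graphical construction, cf. \cite{GK}. Take a Poisson process of points $(x_i,s_i)\in\R^d\times\R$ with intensity $\la/\eps$, and call them \emph{candidates}. Each candidate $i$ carries an independent Poisson process of unit intensity on $(s_i,\infty)\times[0,m]$, whose points $(t,u)$ are its \emph{rings}. Let $s_i+\ell_i$ be the time of the first ring with $u\le g_\infty$. Later rings are discarded. The variable $\ell_i$ is exponential with mean $f_\infty$, and we call $[s_i,s_i+\ell_i)$ the \emph{free life} of $i$. The positions of the candidates whose free life contains $t$ form a Poisson configuration $\xi_t$ of intensity $\la f_\infty/\eps$.

In the process $\ga_t$, the candidate $i$ is born at $x_i$ at time $s_i$ and dies at its first ring $(t,u)$ such that
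\begin{equation}\label{rule}
u\le g\bigl(\eps E^\phi(x_i,\ga_{t-}\setminus x_i)\bigr).
\end{equation}
These are the rates in \eqref{gen}, and $\ga_t\subset\xi_t$.

\begin{proposition}\label{prop:constr}
For each $t_0$ and each initial configuration $\ga_{t_0}\subset\xi_{t_0}$, the rule \eqref{rule} defines a unique trajectory. As $t_0\to-\infty$, the trajectories started from $\emptyset$ increase to a limit $\underline\ga_t$, and those started from $\xi_{t_0}$ decrease to a limit $\overline\ga_t$. The laws $\underline\mu$, $\overline\mu$ of $\underline\ga_0$, $\overline\ga_0$ are invariant for the dynamics. They are translation invariant and ergodic, and they increase with $\la$.
\end{proposition}

\begin{proof}
The candidates which ring during a time interval of length $\tau$ have Poisson positions of intensity at most $m\tau\la f_\infty/\eps$. Join two of them if their distance is at most $R$. For small $\tau$ all clusters are finite \cite{MR}. The rings of a cluster can be processed in chronological order, because no other candidate within distance $R$ of it dies during the interval. Repeating this gives existence and uniqueness.

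Since $\phi\ge0$ and $g$ is nonincreasing, the trajectory increases with the initial configuration and with the set of candidates. This gives the two monotone limits and the monotonicity in $\la$. In a bounded space-time region the limits are attained for a finite $t_0$, so they obey \eqref{rule}. They are translation covariant functions of the past births and rings. Hence they are stationary Markov processes with the rates \eqref{gen}, and their laws are ergodic under translations.
\end{proof}

We write $\underline\rho/\eps$ and $\overline\rho/\eps$ for the densities of $\underline\mu$ and $\overline\mu$. The process started from $\emptyset$ has density at most $\underline\rho/\eps$ at all times. The process started from $\xi_0$ has density at least $\overline\rho/\eps$ at all times. Our goal is to show that $\underline\rho<\overline\rho$.

\subsection{Potentials with a dilute component}\label{sec:dilute}

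Fix $\bar\la>0$, put $M:=\bar\la f_\infty+1$, and let $\la\le\bar\la$. Let $\phi\in\K_R$ be continuous, with $\int\phi=1$. For $0<p\le1$ and small $\eps$, let $S_\eps=-S_\eps\subset B(0,R)$ be sets whose volumes satisfy
\begin{equation}\label{sets}
|S_\eps|=p\eps,\qquad |S_\eps+S_\eps|=O(\eps).
\end{equation}
Assume that the uniform distribution on $S_\eps$ converges weakly to a probability measure $\sigma$. For $H\ge M$ we consider the dynamics with the potential
\begin{equation}\label{phieps}
\phi_\eps:=\phi+\eps^{-1}H\,\one_{S_\eps}.
\end{equation}
Note that $\|\phi_\eps-\phi\|_{L^1}=pH$. We measure the local density by the field
\[
w(x,t):=\eps\sum_{y\in\ga_t}\phi(x-y).
\]
At a ring of a living candidate $i$, the argument of $g$ in \eqref{rule} equals
\begin{equation}\label{argument}
w(x_i,t-)-\eps\phi(0)+H\,\bigl|(\ga_{t-}\setminus x_i)\cap(x_i+S_\eps)\bigr|.
\end{equation}

We compare $w$ with functions of one variable. A \emph{profile} is a monotone function $W:\R\to[0,M]$. For a unit vector $e$, let $J_e$ and $\sigma_e$ be the images of $\phi(x)dx$ and $\sigma$ under $x\mapsto e\cdot x$. Both are even, and $J_e$ is a continuous probability density supported in $[-R,R]$. Define
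\begin{equation}\label{N}
N_e[W]:=\la f(W)+\frac{\la^2p}{2}\bigl(f_\infty-f(W)\bigr)\bigl(f(W)+\sigma_e*f(W)\bigr).
\end{equation}
The first term is the stationary density of independent individuals in the field $W$. The second one is the contribution of pairs.

A \emph{history} assigns to each candidate an initial segment of its free life, possibly empty, and so defines $\ga_t$ and $w$. We call it \emph{long-lived} in a space-time set $D$ if a life can end at a point of $D$ only at a ring satisfying \eqref{rule} for the potential $\phi_\eps$. We call it \emph{short-lived} in $D$ if no living candidate survives such a ring in $D$. A trajectory of the process has both properties.

\begin{proposition}\label{prop:field}
There is $C_0$, depending only on $g$ and $\bar\la$, with the following property. Let
\begin{equation}\label{theta}
\vartheta\ge C_0\,p\,\bigl(p+f_\infty-f(H)\bigr).
\end{equation}
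Then there are $T,\Delta>0$, independent of $\eps$, with $T/\Delta\in\N$ and $\la\Delta\le\frac12$, and for each $e$, $W$, $t$ there are random continuous functions $X^\pm_t$ on $\R^d$, such that:
\begin{enumerate}[(a)]
\item $X_t^\pm(x)$ is determined by the candidates in $B(x,3R)$ whose free life meets $[t-2T,t+2T]$. Moreover, $X^-_t(x)$ is a sum of the terms $\eps\phi(x-x_i)$ over some of the candidates whose free life contains $[t,t+\Delta]$.
\item Let $D=B(x,2R)\times[t-2T,t]$. If a history is long-lived in $D$ and $w(y,s)\ge W(e\cdot y)$ on $D$, then $w(x,s)\ge X_t^-(x)$ for $s\in[t,t+\Delta]$. If it is short-lived in $D$ and $w(y,s)\le W(e\cdot y)$ on $D$, then $w(x,s)\le X_t^+(x)$ for these $s$.
\item As $\eps\to0$, uniformly in $W$, $t$ and in the unit cube $Q$,
\[
\PP\Bigl(\,\sup_{x\in Q}\bigl|X_t^\pm(x)-(J_e*N_e[W])(e\cdot x)\bigr|>\vartheta\Bigr)=O(\eps).
\]
\end{enumerate}
\end{proposition}

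\begin{proof}
Call two candidates \emph{partners} if $x_i-x_j\in S_\eps$ and their free lives overlap. A candidate is \emph{regular} if its component in the graph of partners has at most two members and all of them have $\ell\le T$.

For the lower bound put $\widetilde W(y)=(W(e\cdot y)-\eps\phi(0))_+$ and $\kappa=g(H)$. For the upper bound put $\widetilde W(y)=W(e\cdot y)$ and $\kappa=g_\infty$. In both cases $g_\infty\le\kappa\le g(\widetilde W)$. Let $\tau_i$ be the lifetime of $i$ if it dies at its first ring with $u\le g(\widetilde W(x_i))$. Let $\tau_{ij}$ be the lifetime of $i$ in the system $\{i,j\}$ in which each member uses the threshold $\kappa$ while the other is alive, and the threshold $g(\widetilde W)$ at its own position otherwise. Then $\tau_i\le\tau_{ij}\le\ell_i$. Set
\[
\tau_i^*:=\tau_i+\sum_{j\text{ partner of }i}(\tau_{ij}-\tau_i).
\]
For a regular $i$ this is $\tau_i$ if $i$ has no partner, and $\tau_{ij}$ if it has the partner $j$.

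Let $\mathcal A$ be the set of regular $i$ with $s_i\le t<s_i+\tau^*_i$. We define $X_t^-(x)$ as the sum of $\eps\phi(x-x_i)$ over those $i\in\mathcal A$ which do not ring in $(t,t+\Delta]$. We define $X_t^+(x)$ as the sum over $\mathcal A$, over the irregular candidates whose free life contains $t$, and over the candidates born in $(t,t+\Delta]$. Statement (a) is clear.

To prove (b), take a regular $i$ in $B(x,R)$ whose free life contains $t$. It and its partner, if there is one, are born after $t-2T$ and lie in $B(x,2R)$. So all their rings up to time $t$ are in $D$. In the long-lived case, \eqref{argument} shows that the true threshold is at most $g(\widetilde W)$, and at most $g(H)$ while the partner is alive. By induction over the rings, up to time $t$ each of the two is alive whenever it is alive in the comparison system. In the short-lived case the true threshold is always at least $g_\infty$, and it is at least $g(\widetilde W)$ when no partner is alive. The same induction gives the opposite inclusion. This proves (b).

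We turn to the mean of $X_t^\pm$. Expectations involving $i$ now refer to a candidate added at a given point $y$. Given $\ell_i$, the number $n_i$ of its partners is Poisson with mean $\la p(\ell_i+f_\infty)$. If $i$ is irregular, then $n_i\ge2$, or its only partner has a second partner, or one of them has $\ell>T$. By the Mecke formula,
\begin{equation}\label{irr}
\E\bigl[\ell_i(1+n_i);\ i\text{ irregular}\bigr]\le Cp^2+o_T(1),
\end{equation}
where $C$ depends only on $g$ and $\bar\la$, and $o_T(1)\to0$ as $T\to\infty$, uniformly in $\eps$.

Next we compute $\E\tau_i^*$. Write $f_y=f(\widetilde W(y))$, so that $\E\tau_i=f_y$. Consider a candidate $j$ at a point $y'\in y+S_\eps$. The probability that the earlier of $i,j$ is still alive in the system $\{i,j\}$ when the later one is born, integrated over $s_j$, equals $f_y+f_{y'}$. On this event both stay alive for a mean time $1/(2\kappa)$. With probability $1/2$ the survivor is $i$, which then lives for a further mean time $f_y$. Without $j$, the mean remaining lifetime of $i$ would be $f_y$. So the mean gain is $\frac12(1/\kappa-f_y)$, and
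\[
\la\,\E\tau_i^*=\la f_y+\frac{\la^2p}{2}\Bigl(\frac1\kappa-f_y\Bigr)\frac1{|S_\eps|}\int_{y+S_\eps}(f_y+f_{y'})\,dy'.
\]
By stationarity in time, the intensity of $\mathcal A$ at $y$ is $\eps^{-1}\la\,\E[\tau_i^*;\ i\text{ regular}]$. The intensity of the irregular candidates whose free life contains $t$ is $\eps^{-1}\la\,\E[\ell_i;\ i\text{ irregular}]$. The rings and births in $(t,t+\Delta]$ contribute $O(\Delta)$ to the mean. Since $\tau_i^*\le\ell_i(1+n_i)$, we obtain from \eqref{irr}
\[
\bigl|\E X_t^\pm(x)-(J_e*N_e[W])(e\cdot x)\bigr|\le Cp\bigl(p+f_\infty-f(H)\bigr)+o_T(1)+O(\Delta)+o_\eps(1).
\]
The last term accounts for replacing $\widetilde W$ by $W$, and the uniform distribution on $S_\eps$ by $\sigma$. It is uniform in $W$, because $f$ is uniformly continuous on $[0,M]$ and $f(W)$ has variation at most $f_\infty$. Take $C_0=4C$, then $T$ large and $\Delta$ small. The right hand side is then at most $\vartheta/2$ for small $\eps$.

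Finally, add a candidate $j$. By (a), $X_t^\pm(x)$ changes only if $j$ belongs to a set of intensity measure $O(1/\eps)$. Only the term of $j$ and the terms of candidates in $x_j+(S_\eps\cup(S_\eps+S_\eps))$ whose free life meets $[t,t+\Delta]$ can change. By \eqref{sets}, the number of the latter is Poisson with a bounded mean. Thus \eqref{poinc} gives $\operatorname{Var}X_t^\pm(x)=O(\eps)$. Apply Chebyshev's inequality on a fine grid in $Q$, independent of $\eps$. The bound extends to all of $Q$, because $\phi$ is uniformly continuous and, with probability $1-O(\eps)$, at most $O(1/\eps)$ candidates contribute. This proves (c).
\end{proof}

\section{The mesoscopic description of the model}

In this section we study the deterministic operator $W\mapsto J_e*N_e[W]$. For $p=0$ its fixed points are the fields of the flat stationary solutions of \eqref{kin}.

\subsection{The Maxwell point and advancing fronts}

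\begin{lemma}\label{lem:maxwell}
There are $\la_*>0$ and $0<\rho_-<\rho_+$ such that the function
\[
V(s):=\frac{s^2}{2}-\la_*\int_0^sf(r)\,dr,\qquad s\ge0,
\]
attains its minimum at $\rho_-$ and $\rho_+$, and at no point between them.
\end{lemma}

\begin{proof}
As a function of $z=\int_0^sf$, the quantity $s^2/2$ has derivative $sg(s)$. By \eqref{assg}, this function is increasing, superlinear and not convex. Hence it has a supporting line which touches it at two points and not between them. Let $\la_*>0$ be the slope of this line. Since $V'(0)<0$, the minimizers are positive.
\end{proof}

We fix such $\la_*$ and $\rho_\pm$, and take $\bar\la=\la_*+1$. Let $\M$ be the set of minimizers of $V$, and let $\M_-=\M\cap[0,\rho_-]$, $\M_+=\M\cap[\rho_+,\infty)$. Each $s\in\M$ solves $s=\la_*f(s)$. So it is a constant equilibrium of \eqref{kin} at $\la=\la_*$, and $s<M$.

Let $\mathcal N$ map profiles to functions on $\R$. A \emph{rising chain at level $b$} for $\mathcal N$ is a sequence of nonincreasing profiles $W_0\le\dots\le W_n=W_{n+1}$, each equal to $b$ near $-\infty$ and to $0$ near $+\infty$, such that
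\begin{equation}\label{chain}
W_{l+1}\le\mathcal N[W_l]\quad(0\le l\le n),\qquad W_n\ge W_0(\cdot-1).
\end{equation}
The profiles $W_l$ form a \emph{falling chain at level $a$} for $\mathcal N$ if the profiles $M-W_l$ form a rising chain at level $M-a$ for the map $W\mapsto M-\mathcal N[M-W]$. A chain is a finite certificate that the state $b$, or $a$, advances.

The next proof combines the recursion of Weinberger \cite{Wei} with the integral identity which gives the sign of the speed of a non-local front, cf. \cite{EM}.

\begin{lemma}\label{lem:chain}
Let $J$ be an even continuous probability density supported in $[-R,R]$. Let $F:[0,M]\to[0,M]$ be continuous and nondecreasing. If $b>0$,
\begin{equation}\label{area}
F(b)>b\quad\text{and}\quad\int_c^b(F(s)-s)\,ds\ge0\ \text{ for all }c\in[0,b],
\end{equation}
then $W\mapsto J*F(W)$ has a rising chain at level $b$. If $a<M$, $F(a)<a$ and $\int_a^c(s-F(s))\,ds\ge0$ for all $c\in[a,M]$, then it has a falling chain at level $a$.
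\end{lemma}

\begin{proof}
The second statement is the first one applied to $M-F(M-s)$. To prove the first, put $\mathcal Q[U]=\min(b,J*F(U))$ and $U_0=b\one_{(-\infty,0]}$. Let $U_{n+1}$ be equal to $b$ on $(-\infty,0]$, to $\mathcal Q[U_n]$ on $(0,n]$, and to $0$ on $(n,\infty)$. These functions are nonincreasing, and they increase with $n$ to a limit $U$. We have $U=b$ on $(-\infty,0]$ and $U=\mathcal Q[U]$ on $(0,\infty)$.

We claim that $U\equiv b$. Suppose that $c:=U(+\infty)<b$. Then $F(c)=c$. Consider the measure $\nu=-dF(U)$, of total mass $|\nu|=F(b)-c$, and the continuous function $Y=J*F(U)$. With $\bar J(t)=\int_t^\infty J$, we have $Y(y)=c+\int\bar J(y-y')\,\nu(dy')$. Since $J$ is even, $\bar J(t)+\bar J(-t)=1$. Therefore
\[
\int Y\,d\nu=c|\nu|+\tfrac12|\nu|^2=\tfrac12\bigl(F(b)^2-c^2\bigr).
\]
On the other hand, let $y_0=\inf\{y:U(y)<b\}$. The measure $\nu$ lives on $[y_0,\infty)$. We have $Y=U$ on $(y_0,\infty)$, and hence $Y(y_0)=U(y_0+)$. It follows that
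\[
\int Y\,d\nu\le\int_c^bs\,dF(s)=bF(b)-c^2-\int_c^bF(s)\,ds.
\]
Together these give $\int_c^b(F(s)-s)\,ds\le-\frac12(F(b)-b)^2<0$, contrary to \eqref{area}.

Thus $J*F(U_n)\to F(b)>b$ pointwise. Hence, for each $y$, we have $U_n=b$ on $(-\infty,y]$ for all large $n$. Choose $n_0$ with $U_{n_0}=b$ on $(-\infty,R]$. For $n\ge n_0$ we get $\mathcal Q[U_n]=b$ on $(-\infty,0]$, so $U_n\le U_{n+1}\le\mathcal Q[U_n]$ everywhere. Choose $n_1>n_0$ with $U_{n_1}=b$ on $(-\infty,n_0+1]$. Then $U_{n_1}\ge U_{n_0}(\cdot-1)$, and $U_{n_0},\dots,U_{n_1}$ is the required chain.
\end{proof}

The conditions of Lemma~\ref{lem:chain} do not involve $J$. This is why, for $p=0$, the direction does not matter.

\subsection{The shift of the Maxwell point}

From now on $\la=\la_*+\theta p$, where $\theta\in\R$ is fixed and $p$ is small. In our examples the non-local term $\la_*\sigma_e*f(W)$ can be estimated by a function $h(W)$ of the local value of $W$. For a continuous nondecreasing $h:[0,M]\to\R_+$, set
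\begin{gather*}
A_h(s):=\frac{\la_*}{2}\bigl(f_\infty-f(s)\bigr)\bigl(\la_*f(s)+h(s)\bigr),\qquad
\Phi_h(s):=\int_0^s(\theta f+A_h),\\
\Psi_h(\theta):=\max_{\M_+}\Phi_h-\max_{\M_-}\Phi_h .
\end{gather*}
The function $\Psi_h$ is continuous and increases strictly from $-\infty$ to $+\infty$. We denote its zero by $\theta(h)$. If $\M=\{\rho_-,\rho_+\}$, then
\begin{equation}\label{explicit}
\theta(h)=-\int_{\rho_-}^{\rho_+}A_h\,ds\Big/\int_{\rho_-}^{\rho_+}f\,ds .
\end{equation}

\begin{lemma}\label{lem:shift}
Let $\theta>\theta(h)$. There is $\eta>0$ such that, for all small $p$, one can find a function $F=\la_*f+O(p)$ and a level $b_p$ with the following properties.
\begin{enumerate}[(a)]
\item $F$ and $b_p$ satisfy the first set of assumptions of Lemma~\ref{lem:chain}, and $\liminf_{p\to0}b_p\ge\rho_+$.
\item For every profile $W$ and all $e,\sigma$, we have $N_e[W]\ge F(W)+\eta p$ at each point where $\la_*\sigma_e*f(W)\ge h(W)-\eta$.
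\end{enumerate}
If $\theta<\theta(h)$, then there are $\eta$, $F$ and $a_p$ which satisfy the second set of assumptions, with $\limsup_{p\to0}a_p\le\rho_-$. In this case $N_e[W]\le F(W)-\eta p$ at each point where $\la_*\sigma_e*f(W)\le h(W)+\eta$.
\end{lemma}

\begin{proof}
Put $c_0=\la_*f_\infty+2$ and choose $\eta>0$ with $(c_0+1)\eta M<\Psi_h(\theta)$. Let
\[
F=\la_*f+p\,(\theta f+A_h-c_0\eta).
\]
For small $p$ this expression increases with the value of $f$, and it is nondecreasing in the value of $h$. So $F$ is nondecreasing, and it takes values in $(0,M)$. By \eqref{N},
\[
N_e[W]-F(W)=p\,c_0\eta+\frac{p\la_*}{2}\bigl(f_\infty-f(W)\bigr)\bigl(\la_*\sigma_e*f(W)-h(W)\bigr)+O(p^2),
\]
which gives (b).

Let $b_p$ minimize over $[0,M]$ the function
\[
\int_0^s\bigl(r-F(r)+\eta p\bigr)\,dr=V(s)-p\,\Phi_h(s)+(c_0+1)\eta p\,s.
\]
As $p\to0$, all limit points of $b_p$ belong to $\M$. So $b_p$ is an interior point, $F(b_p)=b_p+\eta p$, and \eqref{area} holds by minimality. Comparing $b_p$ with a point of $\M_+$ which maximizes $\Phi_h$, we get
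\[
\max_{\M_+}\Phi_h-\Phi_h(b_p)\le(c_0+1)\eta M<\Psi_h(\theta).
\]
Therefore no limit point of $b_p$ is in $\M_-$, and (a) follows. For $\theta<\theta(h)$, choose $\eta$ with $(c_0+1)\eta M<-\Psi_h(\theta)$ and reverse the sign of $\eta$ in the two definitions.
\end{proof}

\subsection{Dependence on the direction}

Our first dilute set is a \emph{needle}. Let $e_1,e_2$ be the first two coordinate vectors, and let $\phi$ have its support in the interior of $B(0,R)$. Put
\begin{equation}\label{needle}
S_\eps:=\Bigl\{x\in\R^d:\ \bigl(2\max_{k\ge2}|x^{(k)}|\bigr)^{d-1}<p\,\eps\,J_{e_1}(x^{(1)})\Bigr\},
\end{equation}
where $x^{(k)}$ are the coordinates of $x$. For small $\eps$ these sets satisfy the assumptions of Subsection~\ref{sec:dilute}. Their shape is chosen so that
\[
\sigma_{e_1}=J_{e_1},\qquad\sigma_{e_2}=\delta_0 .
\]
Set $h_1(s)=s$, $h_2=\la_*f$, and $\theta_k=\theta(h_k)$.

\begin{proposition}\label{prop:needle}
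We have $\theta_1<\theta_2$. If $\theta>\theta_1$, then for some $\eta>0$ and all small $p$ the map $J_{e_1}*N_{e_1}[\cdot]-\eta p$ has a rising chain at level $b_p$. If $\theta<\theta_2$, then likewise $J_{e_2}*N_{e_2}[\cdot]+\eta p$ has a falling chain at level $a_p$.
\end{proposition}

\begin{proof}
We have $A_{h_1}-A_{h_2}=\frac{\la_*}{2}(f_\infty-f)V'$. For $s<s'$ in $\M$, integration by parts gives
\begin{equation}\label{gap}
\int_s^{s'}(A_{h_1}-A_{h_2})\,dr=\frac{\la_*}{2}\int_s^{s'}(V-\min V)\,df\ \ge0 .
\end{equation}
For $s=\rho_-$ and $s'=\rho_+$ this quantity is strictly positive. Indeed, $V>\min V$ between these points, and $\la_*f(\rho_\pm)=\rho_\pm$, so $f$ is not constant there. Hence $\Psi_{h_1}-\Psi_{h_2}$ is bounded below by a positive constant, and $\theta_1<\theta_2$.

Let $\theta>\theta_1$. Take $F$ from Lemma~\ref{lem:shift} for $h_1$, and let $(W_l)$ be the rising chain for $J_{e_1}*F(\cdot)$ given by Lemma~\ref{lem:chain}. Since $W_l\le J_{e_1}*F(W_l)$ and $F=\la_*f+O(p)$, we have
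\[
\la_*\sigma_{e_1}*f(W_l)=\la_*J_{e_1}*f(W_l)\ge W_l-O(p)\ge h_1(W_l)-\eta .
\]
So $N_{e_1}[W_l]\ge F(W_l)+\eta p$ everywhere, and $(W_l)$ is the required chain. In the direction $e_2$ we have $\la_*\sigma_{e_2}*f(W)=h_2(W)$ for every $W$, and the two lemmas apply directly.
\end{proof}

A needle singles out one axis. The second construction shows that this is not essential. For it we assume that
\begin{equation}\label{bistable}
\text{the equation $s=\la_*f(s)$ has no solution outside $[\rho_-,\rho_+]$.}
\end{equation}
This holds if $sg(s)$ first increases, then decreases, and then increases, as for \eqref{example}. Let $G$ be a finite subgroup of $O(d)$ which contains $-\mathrm{Id}$, and fix a unit vector $v$. For $Z>0$, let $S_\eps$ be the union of equal balls, of total volume $p\eps$, centred at the points of $Z\cdot Gv$. Then $\sigma$ is the uniform measure on this orbit. Choose a unit vector $e'$ orthogonal to no point of $Gv$, and a unit vector $e''\perp v$. Let $\alpha=\sigma_{e''}(\{0\})>0$ and $\rho_0=(\rho_-+\rho_+)/2$. Set
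\[
h_3\equiv\rho_0,\qquad h_4=\alpha\la_*f+(1-\alpha)\rho_0,\qquad\theta_k=\theta(h_k).
\]

\begin{proposition}\label{prop:sym}
Under \eqref{bistable} we have $\theta_3<\theta_4$. If $\theta>\theta_3$, then there is $\eta>0$ such that, for each small $p$ and all sufficiently large $Z$, the map $J_{e'}*N_{e'}[\cdot]-\eta p$ has a rising chain at level $b_p$. If $\theta<\theta_4$, then likewise $J_{e''}*N_{e''}[\cdot]+\eta p$ has a falling chain at level $a_p$.
\end{proposition}

\begin{proof}
Now $\M=\{\rho_-,\rho_+\}$. The equality $V(\rho_-)=V(\rho_+)$ says that the mean of $\la_*f$ over $[\rho_-,\rho_+]$ is $\rho_0$. Therefore
\[
\int_{\rho_-}^{\rho_+}(A_{h_3}-A_{h_4})\,ds=\frac\alpha2\int_{\rho_-}^{\rho_+}(\la_*f-\rho_0)^2\,ds>0,
\]
and $\theta_3<\theta_4$ by \eqref{explicit}.

Let $\theta>\theta_3$. Write $J=J_{e'}$, and let $R_0$ be the range of $\phi$. Take $\eta$, $F$ and a rising chain $(W_l)$ at level $b_p$ from Lemmas~\ref{lem:shift} and~\ref{lem:chain}. Choose $Y$ so that all $W_l$ equal $b_p$ on $(-\infty,-Y]$ and vanish on $[Y,\infty)$. Fix $a'\in(0,\rho_-)$ with $\la_*f(a')>\rho_--\eta$. By \eqref{bistable}, $\la f(s)-\eta p>s$ on $[0,a']$ for small $p$. So Lemma~\ref{lem:chain} gives a rising chain $(W_l')$ at level $a'$ for $J*(\la f(\cdot)-\eta p)$. Repeating the last terms, we may assume that the two chains have the same length.

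Take $Z$ so large that every nonzero atom of $\sigma_{e'}$ has modulus at least $2Y+R_0$. Translate the second chain so that all $W_l'$ equal $a'$ on $(-\infty,Y+R_0+Z]$, and put $\widetilde W_l=\max(W_l,W_l')$. The atoms of $\sigma_{e'}$ come in symmetric pairs. Hence, on $(-\infty,Y+R_0]$ and for small $p$,
\[
\la_*\sigma_{e'}*f(\widetilde W_l)\ge\tfrac{\la_*}{2}\bigl(f(b_p)+f(a')\bigr)\ge\rho_0-\eta .
\]
By Lemma~\ref{lem:shift}(b), $J*N_{e'}[\widetilde W_l]-\eta p\ge W_{l+1}$ on $(-\infty,Y]$. Since $N_{e'}[\widetilde W_l]\ge\la f(W_l')$, we also have $J*N_{e'}[\widetilde W_l]-\eta p\ge W'_{l+1}$ everywhere. Thus $(\widetilde W_l)$ is a rising chain.

For $\theta<\theta_4$ we reverse the inequalities. The auxiliary level is now some $b'\in(\rho_+,M)$ with $\la_*f(b')<\rho_++\eta$, and the auxiliary chain is built from the bound $N_{e''}[W]\le\la f(W)+\la^2f_\infty^2p$. The atom of $\sigma_{e''}$ at the origin produces the term $\alpha\la_*f$ in $h_4$, and the other atoms are treated as above.
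\end{proof}

\section{Coexistence of regulation and aggregation}

\subsection{A criterion for the stability of a phase}

\begin{proposition}\label{prop:crit}
In the setting of Subsection~\ref{sec:dilute}, let $\vartheta$ satisfy \eqref{theta}, and let $\delta>0$.
\begin{enumerate}[(i)]
\item Suppose that, for some $e$, the map $J_e*N_e[\cdot]-\vartheta$ has a rising chain at level $b$. Then, for each small $\eps$, we have $\overline\rho\ge b-\delta$ for all potentials $\psi$ in some neighbourhood of $\phi_\eps$ in $\K_R$.
\item Suppose that, for some $e$, the map $J_e*N_e[\cdot]+\vartheta$ has a falling chain at level $a$. Then, in the same sense, $\underline\rho\le a+\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove (i) and indicate the changes for (ii) at the end. Consider the history in which all lives are free up to time $0$, and which afterwards follows the dynamics with the potential $\psi$. The field $w$ is still defined by means of $\phi$. We choose coordinates in which $e$ is the first axis, and write $y=e\cdot x$.

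\emph{Cells.} Translate the chain $W_0,\dots,W_n$ so that $W_0=0$ on $[0,\infty)$ and $W_0=b$ on $(-\infty,-y_0]$. Take $T,\Delta$ from Proposition~\ref{prop:field}, and set
\[
\La=\lceil\ln^2\eps\rceil,\qquad t_k=4nT\La\,k,\qquad K=\lceil8nRT/\Delta\rceil .
\]
We assume that $\La\ge y_0$. Note that $K$ does not depend on $\eps$. For $j\in\Z^d$, let $Q_j=\La(j+[0,1]^d)$, and let $D_j$ be the union of the cells $Q_{j'}$ with $|j'-j|_\infty\le K$. Put
\[
\mathsf A_\pm=\{j\in\Z^d:\ |j|_\infty\le K,\ \pm j^{(1)}\ge1\}.
\]
These two sets have disjoint convex hulls. We say that $(j,k)$ is \emph{occupied} if $w\ge b$ on $Q_j\times[t_k-2T,t_k]$.

\emph{Good events.} Call a ring of a candidate $i$ at time $t$ \emph{ambiguous} if, for some subset of $\xi_{t-}\setminus x_i$ in place of $\ga_{t-}\setminus x_i$, the rule \eqref{rule} gives different answers for $\psi$ and for $\phi_\eps$. Let $\mathcal G_{0,k}$ be the event that the following two statements hold.
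\begin{enumerate}[(1)]
\item For all $x\in D_0$ and $t\in\Delta\Z\cap[t_{k-1}-2T,t_k]$, we have $X_t^-(x)\ge(J_e*N_e[W])(y)-\vartheta$ whenever $W$ is the constant $b$ or one of the profiles $W_l(\cdot-r)$, $W_l(\La-\cdot-r)$ with $0\le l\le n$ and $r=0,\dots,2\La$.
\item There is no ambiguous ring in $D_0\times[t_{k-1}-2T,t_k]$.
\end{enumerate}
Define $\mathcal G_{j,k}$ by translation. By Proposition~\ref{prop:field}(c), statement (1) fails with probability $O(\eps\La^{d+2})$. For fixed $\eps$, statement (2) fails with a probability which tends to $0$ as $\psi\to\phi_\eps$ in $\K_R$. Indeed, only finitely many rings and subsets matter. For each of them the threshold for $\psi$ converges in probability to that for $\phi_\eps$, and almost surely the mark $u$ differs from the latter.

\emph{Propagation.} Let $k\ge1$. We claim that, on $\mathcal G_{0,k}$, the pair $(0,k)$ is occupied if all pairs in $\mathsf A_-\times\{k-1\}$, or all pairs in $\mathsf A_+\times\{k-1\}$, are occupied. Since $J_e$ and $\sigma_e$ are even, it is enough to consider $\mathsf A_-$. Then
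\[
w\ge W_0(y)\quad\text{on }D_0\times[t_{k-1}-2T,t_{k-1}].
\]
By (2), the history is long-lived in $D_0\times[t_{k-1}-2T,t_k]$. Suppose that, for a cube $D\subset D_0$ and a time $t\in\Delta\Z\cap[t_{k-1},t_k)$, we have $w\ge W_l(y-r)$ on $D\times[t-2T,t]$. By Proposition~\ref{prop:field}(b), (1) and \eqref{chain},
\[
w\ge W_{l+1}(y-r)\ge W_l(y-r)\quad\text{on }D'\times[t,t+\Delta],
\]
where $D'$ is $D$ with a boundary layer of width $2R$ removed. So the argument can be repeated at time $t+\Delta$. After $2T/\Delta$ repetitions, the bound $W_{l+1}(y-r)$ holds on a time interval of length $2T$, and we may pass to the next profile. After time $2nT$ we reach $W_n(y-r)\ge W_0(y-r-1)$, and we start again with $r+1$. At time $t_k$ we have completed $2\La$ such rounds and removed a layer of width $2R(t_k-t_{k-1})/\Delta\le K\La$. Thus $w\ge W_0(y-2\La)=b$ on $Q_0\times[t_k-2T,t_k]$, as claimed.

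Letting $y\to-\infty$ in \eqref{chain}, we see that $N_e[b]-\vartheta\ge b$. All lives are free before time $0$. So (1) and Proposition~\ref{prop:field}(a) show that $(j,0)$ is occupied on $\mathcal G_{j,0}$. Consequently, if a set $\mathcal F$ contains all $(j,k)$ for which $\mathcal G_{j,k}$ fails, then in Theorem~\ref{thm:toom} every pair with $\chi_k(j)=1$ is occupied.

\emph{Faults.} The event $\mathcal G_{j,k}$ is determined by the candidates whose free life meets a space-time box $\mathcal D_{j,k}$ with sides $O(\La)$. Call a candidate \emph{old} if $\ell_i>\La$. Let $\mathcal F'$ be the set of $(j,k)$ such that the free life of some old candidate meets $\mathcal D_{j,k}$. Let $\mathcal F''$ be the set of $(j,k)$ such that $\mathcal G_{j,k}$ fails after all old candidates are deleted. We take $\mathcal F=\mathcal F'\cup\mathcal F''$. The constants $C$ below do not depend on $\eps$ or $\psi$.

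Fix a finite set $I$ of pairs. A candidate $i$ meets $k_i\le C(1+\ell_i/\La)$ of the boxes indexed by $I$. For any fixed $z>0$, the exponential formula for Poisson sums gives
\[
\ln\E\exp\Bigl(z\sum_{i\text{ old}}k_i\Bigr)\le|I|\,C\eps^{-1}\La^d\,\E\bigl[(\La+\ell)e^{Cz(1+\ell/\La)};\ \ell>\La\bigr].
\]
By the choice of $\La$, this is at most $|I|$ for small $\eps$. Hence $\PP(I\subset\mathcal F')\le e^{(1-z)|I|}$.

The events $\{(j,k)\in\mathcal F''\}$ have a range of dependence bounded by $C$. Each has probability at most
\[
q'':=\PP(\mathcal G_{0,0}^c)+\PP\bigl((0,0)\in\mathcal F'\bigr).
\]
Selecting independent events, we get $\PP(I\subset\mathcal F'')\le(q'')^{|I|/C}$. If $I\subset\mathcal F$, then at least half of $I$ lies in $\mathcal F'$ or at least half lies in $\mathcal F''$. Summing over the subsets of $I$, we obtain \eqref{peierls} with any prescribed $q>0$, provided that $\eps$ is small and then $\psi$ is close to $\phi_\eps$.

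\emph{Conclusion.} By Theorem~\ref{thm:toom}, $\PP(w(0,t_k)\ge b)\ge1-\pi(q)$ for all $k$. Since $\int\phi=1$, Proposition~\ref{prop:constr} gives
\[
\overline\rho=\lim_{k\to\infty}\E w(0,t_k)\ge b(1-\pi(q)).
\]
Choosing $q$ small, we get (i).

For (ii), give empty lives to the candidates born before time $0$. Call $(j,k)$ occupied if $w\le a$ on $Q_j\times[t_k-2T,t_k]$, so that all pairs $(j,0)$ are occupied. In (1), use $X_t^+$ and reverse the inequality. Add to $\mathcal G_{0,k}$ the requirement that, for the same $x$ and $t$, the sum of $\eps\phi(x-x_i)$ over all candidates whose free life meets $[t,t+\Delta]$ is at most $M$. This Poisson sum has mean $\la f_\infty+\la\Delta\le M-\frac12$ and variance $O(\eps)$, so the requirement fails with probability $O(\eps\La^{d+1})$. It supplies the initial bound $w\le M$ on the part of $D_0$ where nothing else is known. The rest of the argument is unchanged, with short-lived in place of long-lived. It gives $\PP(w(0,t_k)>a)\le\pi(q)$. As $\ga_t\subset\xi_t$, the second moment of $w$ is bounded. Hence $\underline\rho\le a+C\sqrt{\pi(q)}$.
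\end{proof}

\subsection{The phase transition}

We can now prove the main results. Recall that $d\ge2$, that $g$ is any continuous nonincreasing function satisfying \eqref{assg}, and that $\la_*,\rho_\pm$ are given by Lemma~\ref{lem:maxwell}. The numbers $\theta_1<\theta_2$ depend only on $g$ and on this choice.

\begin{theorem}\label{thm:needle}
Let $\phi\in\K_R$ be continuous, with $\int\phi=1$ and with support in the interior of $B(0,R)$. Let $\phi_\eps$ be given by \eqref{phieps} and \eqref{needle}. Fix $\delta>0$ and $\theta_1<\theta'<\theta''<\theta_2$. Then there are $H_0$ and $p_0>0$ such that, for all $H\ge H_0$ and $0<p\le p_0$, the following holds for all sufficiently small $\eps$. For every
\begin{equation}\label{interval}
\la\in[\la_*+\theta'p,\ \la_*+\theta''p],
\end{equation}
the dynamics \eqref{gen} with the potential $\phi_\eps$ has two translation invariant, ergodic invariant measures $\underline\mu$, $\overline\mu$, whose densities satisfy
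\begin{equation}\label{coex}
\underline\rho\le\rho_-+\delta,\qquad\overline\rho\ge\rho_+-\delta .
\end{equation}
The same is true for all potentials in a neighbourhood of $\phi_\eps$ in $\K_R$.
\end{theorem}

\begin{proof}
Apply the first half of Proposition~\ref{prop:needle} with $\theta'$, and the second half with $\theta''$. Let $\eta$ be the smaller of the two margins. Choose $H_0\ge M$ and $p_0$ so that $C_0(p_0+f_\infty-f(H_0))\le\eta$. Decrease $p_0$ so that the two chains exist, with $b_p\ge\rho_+-\delta/2$ and $a_p\le\rho_-+\delta/2$. Then $\vartheta=\eta p$ satisfies \eqref{theta}. By Proposition~\ref{prop:crit}, the second inequality in \eqref{coex} holds at the left end of \eqref{interval}, and the first one holds at the right end. Both $\underline\rho$ and $\overline\rho$ are nondecreasing in $\la$, so both inequalities hold on the whole interval.
\end{proof}

\begin{remark}
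The interval \eqref{interval} does not shrink as $\eps\to0$. If $V$ has exactly two minimizers, then \eqref{explicit} and \eqref{gap} show that its length can be taken to be $cp$ for any
\[
c<\theta_2-\theta_1=\frac{\la_*}{2}\int_{\rho_-}^{\rho_+}(V-\min V)\,df\Big/\int_{\rho_-}^{\rho_+}f\,ds .
\]
\end{remark}

\begin{remark}
By the comment after Proposition~\ref{prop:constr}, a population started from the empty configuration stays regulated for all times. With the same parameters, a population started from a Poisson configuration of intensity $\la f_\infty/\eps$ stays aggregated for all times.
\end{remark}

Let $\K_R^1$ be the set of $\phi\in\K_R$ with $\int\phi=1$. It is a complete metric space.

\begin{theorem}\label{thm:generic}
For any $R>0$ and $\delta>0$ there is an open and dense set $\mathcal O_\delta\subset\K^1_R$ with the following property. For each $\phi\in\mathcal O_\delta$ there are $\eps<\delta$ and an interval $I\subset(\la_*-\delta,\la_*+\delta)$ of positive length such that, for all $\la\in I$, the dynamics \eqref{gen} has two invariant measures satisfying \eqref{coex}. For a residual set of $\phi\in\K_R^1$, such intervals occur along a sequence $\eps_n\to0$, with $\delta=\delta_n\to0$.
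\end{theorem}

\begin{proof}
Let $\mathcal O_\delta$ be the interior of the set of potentials with the stated property. The potentials $\phi$ allowed in Theorem~\ref{thm:needle} are dense in $\K_R^1$. Take one of them, fix $H=H_0$, and put $\beta=1+pH=\int\phi_\eps$. The generator \eqref{gen} is the same for the triples $(\psi,\eps,\la)$ and $(\psi/\beta,\beta\eps,\beta\la)$. The rescaled densities in the second description are $\beta$ times those in the first. Apply Theorem~\ref{thm:needle} with $\delta/2$. For small $p$ and $\eps$, it shows that $\phi_\eps/\beta$ belongs to $\mathcal O_\delta$. Since $\|\phi_\eps/\beta-\phi\|_{L^1}\le2pH$, the set $\mathcal O_\delta$ is dense. The last statement follows from Baire's theorem applied to $\bigcap_n\mathcal O_{1/n}$.
\end{proof}

Finally, the interval of coexistence is compatible with any finite symmetry, for instance with that of the cubic lattice.

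\begin{theorem}\label{thm:sym}
Suppose that \eqref{bistable} holds. Let $G$ be a finite subgroup of $O(d)$ containing $-\mathrm{Id}$, let $\phi\in\K_R^1$ be continuous and $G$-invariant, and let $\delta>0$. Then, for every sufficiently small $\eps$, there is a bounded $G$-invariant potential of finite range, within $L^1$-distance $\delta$ of $\phi$, for which \eqref{coex} holds on an interval of birth rates. This interval has positive length and does not depend on $\eps$.
\end{theorem}

\begin{proof}
Repeat the proof of Theorem~\ref{thm:needle} with $\theta_3<\theta'<\theta''<\theta_4$, using Proposition~\ref{prop:sym} in place of Proposition~\ref{prop:needle}. Choose $H$ first, then $p$ with $pH\le\delta$, then $Z$, and finally $\eps$. The range $R$ has to be enlarged to $Z+1$. This is allowed because $C_0$ does not depend on it. The potential \eqref{phieps} is then $G$-invariant.
\end{proof}

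\end{document}
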